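\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Shift}{\textnormal{\textsc{Shift}}}
\newcommand{\Propone}{\textnormal{\textsc{Prop1}}}
\newcommand{\EFoo}{\mathrm{EF}_1^1}
\newcommand{\fPO}{\mathrm{fPO}}
\newcommand{\MBB}{\mathrm{MBB}}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\mathbf p}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title{\bfseries A Short Proof of the Proximity of Pure Markets}
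\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barman and Krishnamurthy proved that an equilibrium of a Fisher market with additive valuations can be made integral, at the same prices and in strongly polynomial time, by changing each budget by at most the largest price. We give a short, self-contained proof of this theorem. It repeats one operation: shift payments along a cycle, or along a path between two leaves, in the graph of shared goods. An agent's spending cannot change until it shares only one good, and after that only this good is at stake.

The operation comes from pipage and dependent rounding. Applied to payments, it proves the whole theorem without a rooted forest, a greedy phase, sorting, or an integrality theorem. The consequences for fair division of indivisible goods follow as well.
\end{abstract}

\section{Introduction}

In a Fisher market, agents with fixed budgets buy divisible goods. With additive valuations, equilibria exist~\cite{EG59} and can be computed in strongly polynomial time~\cite{Orl10}. They may, however, split a good among several agents, which is not an option when the goods are indivisible.

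Barman and Krishnamurthy~\cite{BK19} call a market \emph{pure} if it has an equilibrium that splits no good. Their main theorem says that every market is close to a pure one. Given an equilibrium with prices $\p$, one can move each budget by at most $\|\p\|_\infty$, keeping the total fixed, so that the same prices support an integral equilibrium. The new budgets and the allocation can be found in strongly polynomial time. This paper gives a simpler proof of that statement in full (Theorem~\ref{thm:main}).

\medskip\noindent
{\bf Pure Markets for Discrete Fair Division.}
The theorem was used in~\cite{BK19} to compute Pareto efficient allocations that are proportional up to one good, which answered a question of Conitzer et al.~\cite{CFS17}, and that satisfy a relaxation of envy-freeness. These applications need a finer fact: a single good, which the agent itself was buying, accounts for the change in its budget. Our argument gives this form directly (Lemma~\ref{lem:budget}), and Section~\ref{sec:fair} derives the applications from it.

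\medskip\noindent
{\bf Our Techniques:}
We record how much each agent pays for each good, and join an agent to a good if it pays a positive amount but not the whole price. No good is a leaf of this graph. We repeatedly shift a fixed sum of money along a cycle or a leaf-to-leaf path until an edge disappears. Only leaves see their total spending change, and a leaf has just one undecided good. That is the entire argument. It compares with the two established routes to the theorem as follows.

\begin{itemize}
\item \emph{Rounding a forest.} The proof in~\cite{BK19} first cancels cycles in the spending graph. It then roots the resulting trees and distributes the goods by a greedy procedure. This second phase needs its own structural invariant, and its analysis has four cases, according to which child goods an agent has and receives. We let the first phase act on paths as well as cycles, and the second phase disappears.

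\item \emph{Rounding sorted shares.} Following Shmoys and Tardos~\cite{ST93}, one can sort each agent's goods by price and impose rounded bounds on every prefix of its shares. One then proves or cites the integrality of the resulting polytope, computes an integral point, and bounds the error by a telescoping sum. Two-sided bounds of this kind appear in Budish et al.~\cite{BCKM13} and in Saha and Srinivasan~\cite[Section~2]{SS18}. The usual constructive proof of the integrality step is itself a cycle-and-path argument. We run one such argument directly on the payments, so the sorting, the auxiliary polytope and the telescoping sum are not needed.
\end{itemize}

\noindent
{\bf Additional Related Work:}
Both ingredients of our proof are known. Moving along a cycle or a maximal path is the pipage rounding of Ageev and Sviridenko~\cite{AS04} and the dependent rounding of Gandhi et al.~\cite{GKPS06}. Holding a constraint fixed until few of its variables remain fractional goes back to Beck and Fiala~\cite{BF81}. It is applied to machine loads by Kumar et al.~\cite{KMPS09} and in~\cite{SS18}.

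The closest arguments we know are two weighted versions of dependent rounding. For budgeted allocation, Srinivasan~\cite{Sri08} removes cycles and then rounds along maximal paths, preserving the payments of interior bidders. For barter exchange, Luque et al.~\cite{LDDS24} remove cycles and then round along chains of paths, scaling the steps by item values, to obtain an error of one item per agent. These works address other problems and need correspondingly longer analyses. Our contribution is the observation that in a market, where a good has the same price for everyone, the method reduces to one loop of additions and subtractions that proves the theorem of~\cite{BK19}. We have not seen the theorem proved in this way, but we claim no new rounding principle.

Later work on fair division has used both of the established routes. Forests are rounded in~\cite{AMS20,Mur26}, and sorted shares in~\cite{FSV20,QFLLC26}. The second route also handles weights that differ from agent to agent, which our proof does not attempt.

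\section{Notation and Preliminaries}

We follow the notation of~\cite{BK19}. A Fisher market $\M=\langle[n],[m],\V,\e\rangle$ has agents $[n]$, one unit of each good in $[m]$, additive valuations $\V$ given by numbers $v_{i,j}\ge0$, and budgets $e_i\ge0$.

\medskip\noindent
{\bf Allocation:}
An allocation is a matrix $\x\in[0,1]^{n\times m}$ whose columns sum to at most one. Its row $\x_i$ is the bundle of agent $i$, who values it at $v_i(\x_i)=\sum_j v_{i,j}x_{i,j}$. The allocation is \emph{integral} if all its entries are $0$ or $1$, and we then treat bundles as sets.

\medskip\noindent
{\bf Market outcome and equilibrium:}
For prices $\p\in\mathbb R_{\ge0}^m$, write $\p(S)=\sum_{j\in S}p_j$, and let $\MBB_i$ be the set of goods that maximize $v_{i,j}/p_j$.\footnote{The convention for ratios with $p_j=0$ does not matter for Theorem~\ref{thm:main}. Its proof uses only that $\MBB_i$ is determined by the valuations and the prices.} The pair $(\x,\p)$ is an \emph{equilibrium} of $\M$ if three conditions hold.
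\begin{itemize}
\item \emph{Market clearing:} $\sum_i x_{i,j}=1$ whenever $p_j>0$.
\item \emph{Budget exhaustion:} $\sum_j p_jx_{i,j}=e_i$ for every agent $i$.
\item \emph{Maximum bang-per-buck:} $j\in\MBB_i$ whenever $x_{i,j}>0$.
\end{itemize}

\begin{definition}[Pure Market]
An equilibrium is \emph{integral} if its allocation is. A market that has such an equilibrium is \emph{pure}.
\end{definition}

\noindent
{\bf Sharing Graph:}
Let $\bb=(b_{i,j})$ be a nonnegative matrix of payments. Agent $i$ is a \emph{payer} of good $j$ if $b_{i,j}>0$, and a good is \emph{contested} if it has at least two payers. The \emph{sharing graph} $G(\bb)$ is the bipartite graph on agents and goods that joins each contested good to its payers. A \emph{leaf} is a vertex of degree one. By definition, every leaf is an agent.

\section{The Proximity Theorem}

\begin{theorem}[Main Result of~\cite{BK19}]\label{thm:main}
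Let $(\x,\p)$ be an equilibrium of a Fisher market $\M=\langle[n],[m],\V,\e\rangle$ with additive valuations. From these data one can compute, in strongly polynomial time, an integral allocation $\x'$ and budgets $\e'$ such that
\begin{itemize}
\item $(\x',\p)$ is an equilibrium of $\M'=\langle[n],[m],\V,\e'\rangle$;
\item $\|\e'-\e\|_\infty\le\|\p\|_\infty$ and $\sum_i e'_i=\sum_i e_i$.
\end{itemize}
\end{theorem}

\subsection{Rounding Algorithm}

Goods of price zero cost nothing and need not be sold, so we set them aside. The algorithm starts from the payments $b_{i,j}=p_jx_{i,j}$. These add up to $p_j$ for each good $j$, and to $e_i$ for each agent $i$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Shift}
Set $b_{i,j}\leftarrow p_jx_{i,j}$ for all $i$ and $j$\;
\While{$G(\bb)$ has an edge}{
  Choose in $G(\bb)$ a cycle, or a path between two leaves, and write it as $i_0,j_1,i_1,\dots,j_k,i_k$, where the $i_t$ are agents (for a cycle, $i_k=i_0$)\label{step:choose}\;
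  Set $\delta\leftarrow\min_{1\le t\le k}b_{i_{t-1},j_t}$\;
  For $t=1,\dots,k$, subtract $\delta$ from $b_{i_{t-1},j_t}$ and add $\delta$ to $b_{i_t,j_t}$\;
}
Return $\x'_i=\{j: b_{i,j}>0\}$ and $e'_i=\p(\x'_i)$ for every agent $i$\;
\end{algorithm}

Step~\ref{step:choose} is always possible. A graph with an edge and no cycle is a forest that contains a path between two leaves, and the leaves of $G(\bb)$ are agents.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{claim}\label{claim:step}
Each iteration keeps $\bb$ nonnegative and preserves the total paid for each good. It makes no zero entry positive, and it makes some positive entry zero. In particular, $G(\bb)$ never gains an edge.
\end{claim}

\begin{proof}
The $2k$ entries that change belong to distinct edges of $G(\bb)$, so they are positive beforehand. Each good $j_t$ receives $\delta$ less from one payer and $\delta$ more from another. By the choice of $\delta$, no entry becomes negative and at least one vanishes.
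\end{proof}

\begin{lemma}\label{lem:eq}
\Shift{} runs in strongly polynomial time. Its output $(\x',\p)$ is an integral equilibrium of $\M'$, and $\sum_i e'_i=\sum_i e_i$.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:step} there are at most $nm$ iterations. Each consists of a graph search and $O(n)$ additions, subtractions and comparisons. For rational input, the payments stay in $[0,\|\p\|_\infty]$ and keep their initial common denominator, so they have polynomial size.

At the end each good $j$ has exactly one payer $i$, who pays $p_j$. This agent was a payer of $j$ at the start, so $j\in\MBB_i$. Thus the market clears, the bang-per-buck condition holds, and each agent $i$ spends exactly $e'_i$. Both $\sum_i e'_i$ and $\sum_i e_i$ equal $\p([m])$.
\end{proof}

\begin{lemma}\label{lem:budget}
For each agent $i$, either $e'_i=e_i$, or there is a good $g\in\MBB_i$ with
\[
\p(\x'_i\setminus\{g\})<e_i<\p(\x'_i\cup\{g\}).
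\]
\end{lemma}

\begin{proof}
An agent on the chosen cycle, or in the interior of the chosen path, pays $\delta$ more for one good and $\delta$ less for another. So an iteration changes the total spending of leaves only. If $i$ is never a leaf, then $e'_i=e_i$.

Otherwise, consider the first time that $i$ is a leaf. Let $g$ be its neighbor; then $x_{i,g}>0$, so $g\in\MBB_i$. Let $S$ be the set of other goods for which $i$ pays. Agent $i$ still spends $e_i$, and it pays for all of $S$ and for part of $g$. Hence
\[
\p(S)<e_i<\p(S)+p_g .
\]
Since $G(\bb)$ never gains an edge, $b_{i,g}$ is the only payment of $i$ that can still change. Therefore $\x'_i$ is either $S$ or $S\cup\{g\}$.
\end{proof}

In the second case of Lemma~\ref{lem:budget}, the numbers $e_i$ and $e'_i=\p(\x'_i)$ lie in a common interval of length $p_g$. So $|e'_i-e_i|\le\|\p\|_\infty$ for every agent. Together with Lemma~\ref{lem:eq}, this proves Theorem~\ref{thm:main}.\qed

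\subsection{Extensions of Theorem~\ref{thm:main}}

The equilibrium need not be part of the input. Call a market \emph{nondegenerate} if all budgets are positive, every good has positive value to some agent, and every agent has positive value for some good. Orlin~\cite{Orl10} showed that an equilibrium of such a market, with positive prices, can be computed in strongly polynomial time. Running \Shift{} on this equilibrium gives the following.

\begin{theorem}[\cite{BK19}]\label{thm:scratch}
Given only a nondegenerate market $\M$, one can compute in strongly polynomial time positive prices $\p$, an integral allocation $\x'$ and budgets $\e'$ that satisfy the conclusions of Theorem~\ref{thm:main} and Lemma~\ref{lem:budget}.
\end{theorem}

\begin{remark}
The cycle or path in Step~\ref{step:choose} may be traversed in either direction, and the two choices move $\bb$ in opposite directions along a line. One of them therefore does not decrease a prescribed linear function of $\bb$. With positive prices, taking the function $\sum_{i,j}v_{i,j}b_{i,j}/p_j$ ensures that the rounding loses no social welfare. Guarantees of this type are also available from the method of~\cite{ST93}.
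\end{remark}

\section{Consequences for Discrete Fair Division}\label{sec:fair}

A fair-division instance $\langle[n],[m],\V\rangle$ has indivisible goods and no budgets. An integral allocation is \emph{proportional up to one good} (\Propone) if each agent $i$ reaches the value $v_i([m])/n$ after adding at most one good to its bundle. It is $\EFoo$ if, for all $i$ and $k$, agent $i$ does not envy agent $k$ once at most one good is added to the bundle of $i$ and at most one is removed from the bundle of $k$. It is \emph{fractionally Pareto efficient} ($\fPO$) if no allocation, integral or not, is at least as good for all agents and better for one.

\begin{corollary}[\cite{BK19}]
Under nonnegative additive valuations, an integral allocation that is \Propone, $\EFoo$ and $\fPO$ can be computed in strongly polynomial time.
\end{corollary}

\begin{proof}
Agents who value nothing can be removed, and goods that nobody values can be handed out arbitrarily at the end. Restoring them harms none of the three properties. Give each remaining agent a budget of one and apply Theorem~\ref{thm:scratch}, so that $\p([m])=n$. Put $\alpha_i=\max_j v_{i,j}/p_j>0$. Then $v_i(S)\le\alpha_i\,\p(S)$ for every set $S$, with equality if $S\subseteq\MBB_i$.

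By Lemma~\ref{lem:budget}, each agent $i$ has a set $T_i\subseteq\MBB_i$ of at most one good such that $\p(\x'_i\setminus T_i)\le1\le\p(\x'_i\cup T_i)$. Hence, for all agents $i$ and $k$,
\[
v_i(\x'_i\cup T_i)\ge\alpha_i,\qquad
\frac{v_i([m])}{n}\le\alpha_i,\qquad
v_i(\x'_k\setminus T_k)\le\alpha_i .
\]
The first two inequalities give \Propone, and the first and third give $\EFoo$. Finally, every allocation $\y$ satisfies
\[
\sum_i\frac{v_i(\y_i)}{\alpha_i}\le\p([m])=\sum_i\frac{v_i(\x'_i)}{\alpha_i},
\]
so $\y$ does not Pareto dominate $\x'$.
\end{proof}

\begin{thebibliography}{QFLLC26}

\bibitem[AMS20]{AMS20}
H.~Aziz, H.~Moulin, and F.~Sandomirskiy.
A polynomial-time algorithm for computing a Pareto optimal and almost proportional allocation.
\emph{Operations Research Letters}, 48(5), 2020. arXiv:1909.00740.

\bibitem[AS04]{AS04}
A.~A. Ageev and M.~I. Sviridenko.
Pipage rounding: a new method of constructing algorithms with proven performance guarantee.
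\emph{Journal of Combinatorial Optimization}, 8(3), 2004.

\bibitem[BCKM13]{BCKM13}
E.~Budish, Y.-K. Che, F.~Kojima, and P.~Milgrom.
Designing random allocation mechanisms: theory and applications.
\emph{American Economic Review}, 103(2), 2013.

\bibitem[BF81]{BF81}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Applied Mathematics}, 3(1), 1981.

\bibitem[BK19]{BK19}
S.~Barman and S.~K. Krishnamurthy.
On the proximity of markets with integral equilibria.
In \emph{AAAI}, 2019. arXiv:1811.08673.

\bibitem[CFS17]{CFS17}
V.~Conitzer, R.~Freeman, and N.~Shah.
Fair public decision making.
In \emph{EC}, 2017.

\bibitem[EG59]{EG59}
E.~Eisenberg and D.~Gale.
Consensus of subjective probabilities: the pari-mutuel method.
\emph{Annals of Mathematical Statistics}, 30(1), 1959.

\bibitem[FSV20]{FSV20}
R.~Freeman, N.~Shah, and R.~Vaish.
Best of both worlds: ex-ante and ex-post fairness in resource allocation.
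In \emph{EC}, 2020. arXiv:2005.14122.

\bibitem[GKPS06]{GKPS06}
R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan.
Dependent rounding and its applications to approximation algorithms.
\emph{Journal of the ACM}, 53(3), 2006.

\bibitem[KMPS09]{KMPS09}
V.~S.~A. Kumar, M.~V. Marathe, S.~Parthasarathy, and A.~Srinivasan.
A unified approach to scheduling on unrelated parallel machines.
\emph{Journal of the ACM}, 56(5), 2009.

\bibitem[LDDS24]{LDDS24}
J.~Luque, S.~Duppala, J.~Dickerson, and A.~Srinivasan.
Barter exchange with shared item valuations.
arXiv:2406.13983, 2024.

\bibitem[Mur26]{Mur26}
A.~Murhekar.
A polynomial-time algorithm for constant-factor EFX allocations of chores.
arXiv:2611.21387, 2026.

\bibitem[Orl10]{Orl10}
J.~B. Orlin.
Improved algorithms for computing Fisher's market clearing prices.
In \emph{STOC}, 2010.

\bibitem[QFLLC26]{QFLLC26}
G.~Qin, Q.~Fang, M.~Li, W.~Liu, and X.~Chen.
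Polynomial-time approximate EFX for chores via flow and matching.
arXiv:2611.07468, 2026.

\bibitem[Sri08]{Sri08}
A.~Srinivasan.
Budgeted allocations in the full-information setting.
In \emph{APPROX}, 2008.

\bibitem[SS18]{SS18}
B.~Saha and A.~Srinivasan.
A new approximation technique for resource-allocation problems.
\emph{Random Structures \& Algorithms}, 52(4), 2018. arXiv:1001.1470.

\bibitem[ST93]{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62, 1993.

\end{thebibliography}

\end{document}
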